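\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}[1]{\textbf{(#1)}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title[SDEs depending on their local time or maximum]{A short proof of weak uniqueness and density estimates for SDEs depending on their local time or running maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frikha and Li studied one-dimensional stochastic differential equations whose coefficients depend on the local time or on the running maximum of the solution. They proved weak well-posedness, a series representation of the transition density and Gaussian upper bounds. We give a short, self-contained proof of these results. Well-posedness follows from a time change and requires no continuity of the coefficients. The series is controlled by one convolution inequality, which also accommodates a bounded measurable drift. The running maximum is obtained from the local time by folding the state space.
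\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the one-dimensional stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^t b(Y_s)\,ds+\int_0^t\sigma(Y_s)\,dW_s,\qquad Y_t=(X_t,A_t(X)),\qquad t\in[0,T],
\end{equation}
where $W$ is a Brownian motion and $A(X)$ is a continuous adapted functional of $X$ with values in $\R^{d-1}$. The two cases of interest are the symmetric local time at zero and the running maximum. In both, $A(X)$ may stay constant up to time $T$, so the law of $Y_T$ can have a singular part.

For ordinary diffusions, weak uniqueness goes back to Stroock and Varadhan \cite{SV}, and densities are classically built by the parametrix method \cite{Fr}. Bass and Perkins \cite{BP} showed that the first step of the parametrix already gives uniqueness, and Menozzi \cite{Me} carried this over to degenerate Kolmogorov equations. For $b\equiv0$ and a running extremum, Forde \cite{Fo} constructed a weak solution of \eqref{sde}, and Forde, Pogudin and Zhang \cite{FPZ} described its joint density through Brownian meanders. More recently, Martinez and Ohavi \cite{MO} used a PDE with a transmission condition to prove well-posedness for spider diffusions with Lipschitz coefficients depending on time and local time.

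The results reproved here are those of Frikha and Li \cite[Theorems 3.3, 3.4, 3.7 and 3.8]{FL}. They assume that $b$ is bounded and measurable and that $a=\sigma^2$ is bounded, uniformly elliptic and H\"older continuous. For both functionals they obtain weak uniqueness, expand the density of $Y_T$ in a uniformly convergent series, and derive Gaussian upper bounds. Their proof sets up a martingale problem and extends the resolvent argument of \cite{BP} to singular laws. The series is then estimated separately in each example, by distinguishing several regimes in time and space. For the local time the series is treated with $b\equiv0$, and the addition of a drift is outlined.

Our purpose is to reach the same conclusions with much less work. The argument rests on three observations.

First, both functionals commute with time changes. Every solution is therefore an explicit functional of one Brownian motion, up to a Girsanov weight. This gives existence and uniqueness together, for merely measurable coefficients (Theorem \ref{th:time}). The device is the classical one of Engelbert and Schmidt \cite{ES}, see also \cite[Section 5.5]{KS}. To the best of our knowledge it also underlies the construction in \cite{Fo}, and we claim no novelty for it.

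Second, all terms of the series are dominated by one kernel, which reproduces itself under convolution up to an integrable factor (Lemma \ref{lem:conv}). The reason is that the singular and non-singular parts of the convolution fit together into a single Gaussian convolution on the real line. That the killed Gaussian kernel should be used through its vanishing at the boundary is an idea of \cite{FL}; see also \cite{FKL}. There, vanishing is used in both the initial and the terminal variable. We need it only in the terminal variable, and for this reason the drift requires no extra argument.

Third, as in L\'evy's identity, the map $(x,\ell)\mapsto(\ell-|x|,\ell)$ turns the local time equation into the maximum equation. It also maps one series to the other, term by term, so the second example needs no estimate of its own.

Since the series is part of the statement, we keep the parametrix kernels of \cite{FL} and their first order perturbation formula, of which we give a short proof. The main results are Theorems \ref{th:wp}, \ref{th:loc} and \ref{th:max}. No result of \cite{FL} is used. We rely only on textbook stochastic calculus \cite{KS,RY}.

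\subsection*{Notations}
We put $g_v(r)=(2\pi v)^{-1/2}e^{-r^2/(2v)}$ and write $g_v'$, $g_v^{(i)}$ for derivatives in $r$. The horizon $T>0$ is fixed but arbitrary, and $\Delta_n(T)=\{0\le s_n\le\dots\le s_1\le T\}$. Two assumptions on the coefficients will be used.
\begin{itemize}
\item[\A{UE}] $b$ and $\sigma$ are Borel, $b$ is bounded, and $0<\underline a\le a=\sigma^2\le\overline a$ for some constants $\underline a$ and $\overline a\ge1$.
\item[\A{R-$\eta$}] $a$ is H\"older continuous with exponent $\eta\in(0,1]$.
\end{itemize}
The letter $C$ denotes constants that depend only on $T$ and on the constants in these assumptions. We often use the boundedness of $r\mapsto|r|^pe^{-qr^2}$ for $p\ge0$, $q>0$.

\section{Abstract framework}

\subsection{Weak existence and uniqueness}
The following assumption says that $A$ commutes with time changes.

\medskip
\noindent\textbf{Assumption (A).} There is a Borel map $(u,w)\mapsto\Lambda_u(w)$ on $\R_+\times\mathcal C(\R_+,\R)$, depending only on $u$ and $w|_{[0,u]}$, with the following property. If $X$ is a continuous semimartingale and $B$ is a continuous process such that $X_t=B_{\langle X\rangle_t}$ for all $t$, then a.s. $A_t(X)=\Lambda_{\langle X\rangle_t}(B)$ for all $t$.

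\medskip
Given a Brownian motion $B$ started at $x$, define
\begin{equation}\label{clock}
Z_u=(B_u,\Lambda_u(B)),\qquad \tau_u=\int_0^u\frac{dv}{a(Z_v)},\qquad \kappa=\tau^{-1}.
\end{equation}
Under \A{UE}, $\tau$ is an increasing bi-Lipschitz bijection of $\R_+$, so $\kappa$ is well defined.

\begin{theorem}\label{th:time}
Under \A{A} and \A{UE}, the SDE \eqref{sde} has a weak solution. Every weak solution satisfies, for bounded Borel $\Phi$,
\begin{equation}\label{law}
\E[\Phi(Y)]=\E\Big[\Phi\big((Z_{\kappa_t})_{t\le T}\big)\exp\Big(\int_0^{\kappa_T}\frac ba(Z_u)\,dB_u-\frac12\int_0^{\kappa_T}\frac{b^2}{a^2}(Z_u)\,du\Big)\Big].
\end{equation}
In particular, weak uniqueness holds.
\end{theorem}

\begin{proof}
Let $X$ be a solution under $\P$. As $b/\sigma$ is bounded, Girsanov's theorem gives a probability $\Q\sim\P$ under which $X$ is a martingale, with $\langle X\rangle_t=\int_0^ta(Y_s)\,ds$ and
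\begin{equation}\label{gir}
\frac{d\P}{d\Q}=\exp\Big(\int_0^T\frac ba(Y_s)\,dX_s-\frac12\int_0^T\frac{b^2}{a^2}(Y_s)\,d\langle X\rangle_s\Big).
\end{equation}
By the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY}, $X_t=B_{\langle X\rangle_t}$ for a $\Q$-Brownian motion $B$ started at $x$, defined on an extension of the space. Then $Y_t=Z_{\langle X\rangle_t}$ by \A{A}, and the substitution $v=\langle X\rangle_s$ gives
\[
\tau_{\langle X\rangle_t}=\int_0^t\frac{d\langle X\rangle_s}{a(Y_s)}=t.
\]
Hence $\langle X\rangle=\kappa$ and $Y=Z_\kappa$. The same substitution \cite[Proposition V.1.5]{RY} turns \eqref{gir} into the exponential in \eqref{law}. This proves \eqref{law}, whose right-hand side is the expectation of a fixed functional of $B$.

Conversely, start from $B$ and \eqref{clock}. The $\kappa_t$ are bounded stopping times, so $X_t=B_{\kappa_t}$ is a continuous martingale with bracket $\kappa_t=\int_0^ta(Z_{\kappa_s})\,ds$. By \A{A}, $Z_{\kappa_t}=(X_t,A_t(X))=Y_t$. By L\'evy's characterisation, $\int_0^\cdot\sigma(Y_s)^{-1}dX_s$ is a Brownian motion, so $X$ solves \eqref{sde} without drift. The change of measure \eqref{gir} adds the drift.
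\end{proof}

\subsection{A perturbation formula}
Let $Y$ be a continuous process in a closed set $\J\subset\R^d$ with $Y_0=y_0$, and write $P_tf=\E[f(Y_t)]$. Let $\nu(y,dy')$ be a $\sigma$-finite kernel on $\J$. Let $\bar p^z_t(y,y')$ and $\bar\theta^z_t(y,y')$ be Borel functions, continuous in $(t,z)\in(0,\infty)\times\J$. The parameter $z$ is the freezing point, and a hat indicates freezing at the terminal point:
\[
\hat p_t(y,y')=\bar p_t^{y'}(y,y'),\qquad \hat\theta_t(y,y')=\bar\theta_t^{y'}(y,y').
\]
We denote by $\bar P^z_t$, $\bar\cS^z_t$, $\hat P_t$, $\cS_t$ the operators whose kernels with respect to $\nu$ are $\bar p^z_t$, $\bar\theta^z_t$, $\hat p_t$, $\hat\theta_t$.

\medskip
\noindent\textbf{Assumptions (P).}
\begin{enumerate}
\item[(i)] For $z\in\J$, $f\in\mathcal C_c^\infty(\R^d)$, $t\in(0,T]$ and $\varepsilon\in(0,1]$,
\begin{equation}\label{frozen}
P_t\bar P^z_\varepsilon f=\bar P^z_{t+\varepsilon}f(y_0)+\int_0^tP_s\bar\cS^z_{t+\varepsilon-s}f\,ds.
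\end{equation}
\item[(ii)] For each $\varepsilon\in(0,1]$, the $\nu(y,dy')$-integral of $\sup_{z\in\J,\,\varepsilon\le t\le T+1}(|\bar p^z_t|+|\bar\theta^z_t|)(y,y')$ is bounded in $y$.
\item[(iii)] There is $\zeta\in(-1,0]$ such that, for $t\le T+1$ and $y\in\J$,
\[
\int|\hat p_t(y,y')|\,\nu(y,dy')\le C,\qquad\int|\hat\theta_t(y,y')|\,\nu(y,dy')\le Ct^\zeta.
\]
\item[(iv)] For bounded continuous $f$, $\hat P_tf\to f$ pointwise as $t\downarrow0$.
\end{enumerate}

\begin{theorem}\label{th:pert}
Under \A{P}, for every bounded Borel $f$,
\begin{equation}\label{series}
P_Tf=\hat P_Tf(y_0)+\sum_{n\ge1}\int_{\Delta_n(T)}\hat P_{s_n}\cS_{s_{n-1}-s_n}\cdots\cS_{T-s_1}f(y_0)\,ds_1\cdots ds_n.
\end{equation}
\end{theorem}

\begin{proof}
By (ii), each term of \eqref{frozen} is the integral of $f$ against a finite signed measure. So \eqref{frozen} holds for all bounded Borel $f$.

Choose Borel maps $z_j:\J\to\J$, each with finitely many values, converging pointwise to the identity. Apply \eqref{frozen} to $f\I_{\{z_j=z\}}$ and sum over the values $z$ of $z_j$. This gives \eqref{frozen} with the kernels frozen at $z_j(y')$. Letting $j\to\infty$, by (ii) and continuity in $z$,
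\[
P_t\hat P_\varepsilon f=\hat P_{t+\varepsilon}f(y_0)+\int_0^tP_s\cS_{t+\varepsilon-s}f\,ds.
\]
Now take $f$ bounded and continuous, and let $\varepsilon\downarrow0$. The left-hand side tends to $P_tf$ by (iii) and (iv). On the right, $\hat P_uf(y)$ and $\cS_uf(y)$ are continuous in $u>0$ by (ii), and $|\cS_{t+\varepsilon-s}f|\le C|f|_\infty(t-s)^\zeta$. Therefore
\[
P_tf=\hat P_tf(y_0)+\int_0^tP_s\cS_{t-s}f\,ds.
\]
This is again an identity between finite signed measures, so it holds for bounded Borel $f$ and can be iterated. By (iii), the remainder after $n$ steps is at most
\[
|f|_\infty\,\frac{\big(C\,\Gamma(1+\zeta)\,T^{1+\zeta}\big)^n}{\Gamma(1+n(1+\zeta))},
\]
which tends to zero.
\end{proof}

\begin{remark}
The abstract uniqueness criterion \cite[Theorem 2.3]{FL} also follows, with no resolvents and without assumption (H2) of that paper. Indeed, \A{P} is what their assumption (H1) provides when its bounds are uniform in the starting point and locally uniform in time, as is implicit in the limits taken there. In particular, \eqref{frozen} is the expectation of their martingale for the function $\bar P^z_{t+\varepsilon-s}f$. The right-hand side of \eqref{series} does not involve $Y$, so all solutions have the same one-dimensional marginals. Under their standing hypothesis that conditional laws of solutions are again solutions, this implies weak uniqueness \cite[Section 5.4]{KS}. We do not need this for the examples.
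\end{remark}

\section{Two examples}

In both examples $d=2$. We write $y=(x,\ell)$, $y'=(x',\ell')$ and take
\[
\nu(y,dy')=dx'\,\big(\delta_\ell(d\ell')+\I_{\{\ell'>\ell\}}\,d\ell'\big).
\]
All kernels vanish when $\ell'<\ell$. By Fubini's theorem, the product of the operators with kernels $F$ and $G$ has the kernel
\begin{equation}\label{comp}
F\otimes G(y,y')=\int F(y,y'')\,G(y'',y')\,d\xi\,\big(\delta_\ell(d\lambda)+\I_{\{\ell<\lambda<\ell'\}}d\lambda+\I_{\{\ell<\ell'\}}\delta_{\ell'}(d\lambda)\big),
\end{equation}
where $y''=(\xi,\lambda)$. In each example, $k_v(y,y')$ will be the transition density of $(B,A(B))$ for a standard Brownian motion $B$. We set
\begin{equation}\label{kernels}
\bar p^z_t=k_{a(z)t},\qquad
\bar\theta^z_t=\Big(\tfrac12\big(a(y)-a(z)\big)\partial_x^2+b(y)\partial_x\Big)k_{a(z)t},
\end{equation}
and
\begin{equation}\label{pn}
p^0_t=\hat p_t,\qquad p_t^{n+1}=\int_0^tp^n_s\otimes\hat\theta_{t-s}\,ds.
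\end{equation}
These are the terms of the series in \cite{FL}. The reference measure used there differs from $\nu$ only on a set where the $p^n_t$ vanish.

\subsection{A diffusion and its local time}
Let $A_t(X)=\ell+L^0_t(X)$, where $L^0$ is the symmetric local time at zero, so that $Y$ starts from $y=(x,\ell)$. It is convenient to take $\J=\R^2$. Coefficients given on $\R\times\R_+$ are extended by replacing $\ell$ with $\ell^+$.

\begin{theorem}\label{th:wp}
Under \A{UE}, weak existence and uniqueness hold for \eqref{sde} with $A_t(X)=\ell+L^0_t(X)$.
\end{theorem}

\begin{proof}
If $X_t=B_{\langle X\rangle_t}$, the occupation times formula \cite[Section VI.1]{RY} gives, a.s. for all $t$,
\[
L^0_t(X)=\lim_{n\to\infty}\frac n2\int_0^t\I_{\{|X_s|<1/n\}}\,d\langle X\rangle_s=\lim_{n\to\infty}\frac n2\int_0^{\langle X\rangle_t}\I_{\{|B_u|<1/n\}}\,du.
\]
So \A{A} holds and Theorem \ref{th:time} applies.
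\end{proof}

We turn to the density. The kernels below are zero except in the two cases $\ell'>\ell$ and $\ell'=\ell$, $xx'>0$. In these cases we put
\[
\rho(y,y')=\begin{cases}|x|+|x'|+\ell'-\ell,&\ell'>\ell,\\ |x-x'|,&\ell'=\ell,\ xx'>0.\end{cases}
\]
Note that $|y-y'|\le\rho$. The Brownian kernel (see \cite{KS84}) and our majorant are
\begin{align*}
k_v(y,y')&=\begin{cases}-g_v'(\rho),&\ell'>\ell,\\ g_v(x-x')-g_v(x+x'),&\ell'=\ell,\ xx'>0,\end{cases}\\
Q^c_t(y,y')&=\begin{cases}t^{-1/2}\,g_{ct}(\rho),&\ell'>\ell,\\ \big(1\wedge t^{-1/2}|x'|\big)\,g_{ct}(\rho),&\ell'=\ell,\ xx'>0.\end{cases}
\end{align*}
At $x=0$ and $\ell'>\ell$, derivatives in $x$ are taken from the left. The values of $\hat\theta$ at $x=0$ do not affect \eqref{pn}.

\begin{theorem}\label{th:loc}
Assume \A{UE} and \A{R-$\eta$}, and let $c=10\,\overline a$. For all $n\ge0$, $t\in(0,T]$ and $y,y'\in\R^2$,
\begin{equation}\label{pnbound}
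|p^n_t(y,y')|\le\frac{C^{n+1}\,t^{n\eta/2}}{\Gamma\big(\frac{n\eta+1}2\big)}\,Q^c_t(y,y').
\end{equation}
The series $p_T=\sum_{n\ge0}p^n_T$ converges absolutely and uniformly in $(y,y')$. For the solution started at $y$, the law of $Y_T$ is $p_T(y,y')\,\nu(y,dy')$. Moreover $|p_T|\le CQ^c_T$, and in particular
\[
p_T(y,y')\le\begin{cases}CT^{-1/2}\,g_{cT}(|x|+|x'|+\ell'-\ell),&\ell'>\ell,\\ C\,g_{cT}(x'-x)\,\I_{\{xx'>0\}},&\ell'=\ell.\end{cases}
\]
\end{theorem}

The proof is in Section \ref{sec:loc}.

\subsection{A diffusion and its running maximum}
Let $A_t(X)=m\vee\max_{s\le t}X_s$ with $m\ge x$, and let $\J=\{(x,m):x\le m\}$. We now call the second coordinate $m$. Kernels are extended by zero outside $\J\times\J$. In \eqref{kernels} and \eqref{pn} we use the kernel given by the reflection principle,
\begin{equation}\label{kmax}
k_v(y,y')=\begin{cases}-2g_v'(2m'-x-x'),&m'>m,\\ g_v(x'-x)-g_v(2m-x-x'),&m'=m.\end{cases}
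\end{equation}

\begin{theorem}\label{th:max}
Under \A{UE}, weak existence and uniqueness hold for \eqref{sde} with $A_t(X)=m\vee\max_{s\le t}X_s$. If \A{R-$\eta$} also holds, then $p_T=\sum_{n\ge0}p^n_T$ converges absolutely and uniformly on $\J\times\J$. For the solution started at $y$, the law of $Y_T$ is $p_T(y,y')\,\nu(y,dy')$, and with $c=10\,\overline a$,
\[
p_T(y,y')\le\begin{cases}CT^{-1/2}\,g_{cT}(2m'-x-x'),&m'>m,\\ C\,g_{cT}(x'-x),&m'=m.\end{cases}
\]
\end{theorem}

The proof is in Section \ref{sec:max}.

\section{Conclusion}
Weak well-posedness of \eqref{sde} needs only \A{UE} whenever the functional commutes with time changes. This includes, for instance, the running maximum and minimum taken together, or local times at finitely many levels. It excludes the time integrals treated in \cite{Me}, and the argument is specific to a one-dimensional $X$. In the two examples, H\"older continuity is needed only for the series and the Gaussian bounds derived from it.

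\section{Appendix}

\subsection{Proof of Theorem \ref{th:loc}}\label{sec:loc}
We use Lemmas \ref{lem:der} and \ref{lem:conv}, which are proved in Section \ref{sec:tech}.

\smallskip
\emph{Step 1: convergence of the series.} We have $|a(y)-a(y')|\le C\rho^\eta$ and $\rho^\eta Q_t^{4\overline a}\le Ct^{\eta/2}Q_t^{5\overline a}$. Since $5\overline a=c/2$ and $\eta\le1$, Lemma \ref{lem:der} gives, for $t\le T+1$,
\begin{equation}\label{hat}
|\hat p_t|\le CQ_t^c,\qquad|\hat\theta_t|\le C\big(t^{-1+\eta/2}+t^{-1/2}\big)Q_t^{c/2}\le Ct^{-1+\eta/2}Q_t^{c/2}.
\end{equation}
Suppose that $|p^n_s|\le C_ns^{n\eta/2}Q^c_s$ for $s\le T$. By Lemma \ref{lem:conv},
\[
|p^{n+1}_t|\le CC_n\,Q^c_t\int_0^ts^{n\eta/2}(t-s)^{-1+\eta/2}\sqrt{t/s}\;ds
=CC_n\,\frac{\Gamma\big(\frac{n\eta+1}2\big)\Gamma\big(\frac\eta2\big)}{\Gamma\big(\frac{(n+1)\eta+1}2\big)}\,t^{(n+1)\eta/2}\,Q^c_t.
\]
This proves \eqref{pnbound} by induction. As $Q^c_T$ is bounded, the series converges absolutely and uniformly, and $|p_T|\le CQ^c_T$.

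It remains to identify $p_T$ with the density. For this we verify \A{P}.

\smallskip
\emph{Step 2: conditions (ii), (iii) and (iv).} Direct integration gives
\begin{equation}\label{mass}
\int Q^c_t(y,y')\,\nu(y,dy')\le1+2t^{-1/2}\int_0^\infty r\,g_{ct}(r)\,dr\le C.
\end{equation}
So (iii) follows from \eqref{hat}, with $\zeta=-1+\eta/2$. Condition (ii) follows from Lemma \ref{lem:der}, because $Q_t^{4\overline a}\le C_\varepsilon Q^c_{T+1}$ for $t\in[\varepsilon,T+1]$.

For (iv), note that $k_v(y,y')\nu(y,dy')$ is a probability measure. Indeed $k_v\ge0$, and its singular and non-singular parts have masses $\int_{|r|<|x|}g_v(r)\,dr$ and $\int_{|r|>|x|}g_v(r)\,dr$. By Lemma \ref{lem:der} and \eqref{mass}, the mean of $|y'-y|$ under this measure is $O(\sqrt v)$, so it converges weakly to $\delta_y$ as $v\downarrow0$. Finally, $\partial_vk_v=\frac12\partial_x^2k_v$, so the mean value theorem and Lemma \ref{lem:der} give
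\[
|\hat p_t-k_{a(y)t}|\le C\rho^\eta Q_t^{4\overline a}\le Ct^{\eta/2}Q_t^c.
\]
Together with \eqref{mass}, this proves (iv).

\smallskip
\emph{Step 3: condition (i).} Let $f\in\mathcal C_c^\infty(\R^2)$ and $F(v,y)=\int k_v(y,y')f(y')\,\nu(y,dy')$. Then
\[
F(v,x,\ell)=D_+(v,x^+,\ell)+D_-(v,x^-,\ell)+U(v,|x|,\ell),
\]
where
\begin{align*}
D_\pm(v,r,\ell)&=\int_0^\infty\big(g_v(r-x')-g_v(r+x')\big)f(\pm x',\ell)\,dx',\\
U(v,r,\ell)&=-\int_\ell^\infty\!\!\int_\R g_v'(r+|x'|+\ell'-\ell)\,f(x',\ell')\,dx'\,d\ell'.
\end{align*}
These three functions are smooth on $(0,\infty)\times\R^2$, with bounded derivatives for $v$ in compact sets. Each solves $\partial_v=\frac12\partial_r^2$.

By \A{UE} and the occupation times formula, $X$ spends no time at zero. With $L=L^0(X)$, Tanaka's formula therefore reads
\[
dX^\pm=\pm\I_{\{\pm X>0\}}\,dX+\tfrac12\,dL,\qquad d|X|=\sgn(X)\,dX+dL.
\]
We may thus apply the usual It\^o formula to each of the three terms of $F(a(z)(t+\varepsilon-s),Y_s)$. The measure $dL$ is carried by $\{X=0\}$, so its coefficient is evaluated at $r=0$. There $D_\pm=0$ for all $\ell$, hence $\partial_\ell D_\pm=0$, while
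\[
\tfrac12\,\partial_r(D_++D_-)=-\int_\R g_v'(|x'|)f(x',\ell)\,dx'=-(\partial_r+\partial_\ell)U.
\]
So the $dL$ terms cancel. For $X_s\ne0$, the coefficient of $ds$ is
\[
\tfrac12\big(a(Y_s)-a(z)\big)\partial_x^2F+b(Y_s)\,\partial_xF=\bar\cS^z_{t+\varepsilon-s}f(Y_s).
\]
The stochastic integral has a bounded integrand. Taking expectations gives \eqref{frozen}.

\smallskip
Theorem \ref{th:pert} now applies. By \eqref{pnbound}, \eqref{mass} and Fubini's theorem, the right-hand side of \eqref{series} equals $\int p_T(y,y')f(y')\,\nu(y,dy')$ when $y_0=y$. \qed

\subsection{Proof of Theorem \ref{th:max}}\label{sec:max}
Assumption \A{A} holds with $\Lambda_u(w)=m\vee\max_{v\le u}w_v$, so Theorem \ref{th:time} gives weak existence and uniqueness.

Define the Lipschitz map $\pi:\R^2\to\J$ by $\pi(x,\ell)=(\ell-|x|,\ell)$, and set
\[
\tilde\sigma=\sigma\circ\pi,\qquad \tilde b(x,\ell)=-\sgn(x)\,b(\pi(x,\ell)),\qquad\sgn(0)=-1.
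\]
These coefficients satisfy \A{UE} and \A{R-$\eta$} on $\R^2$. We mark with a tilde the objects of the local time equation with coefficients $\tilde b,\tilde\sigma$. Let $\tilde Y=(\tilde X,M)$ be its solution started at $(m-x,m)$, and put $X=M-|\tilde X|$. By Tanaka's formula,
\[
X_t=x+\int_0^tb(X_s,M_s)\,ds+\int_0^t\sigma(X_s,M_s)\,dW_s,\qquad W=-\int_0^\cdot\sgn(\tilde X_s)\,d\tilde W_s,
\]
and $W$ is a Brownian motion. The process $M$ is continuous and non-decreasing, starts at $m$, dominates $X$, and increases only when $M=X$. Hence $M_t=m\vee\max_{s\le t}X_s$, by Skorokhod's lemma \cite[Lemma VI.2.1]{RY}. So $\pi(\tilde Y)$ is the solution of the maximum equation started at $(x,m)$.

It remains to push the series forward. Write $y_*=(-x,\ell)$. For a kernel $F$ with $F(y_*,y'_*)=F(y,y')$, define
\[
F^\pi(\pi y,\pi y')=F(y,y')+F(y,y'_*).
\]
Splitting the line into its two half-lines shows two things. The image under $\pi$ of $F(y,\cdot)\,\nu(y,\cdot)$ is $F^\pi(\pi y,\cdot)\,\nu(\pi y,\cdot)$. Also, by \eqref{comp}, $(F\otimes G)^\pi=F^\pi\otimes G^\pi$.

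Now $\tilde k_v^\pi$ is exactly the kernel \eqref{kmax}. Away from $x=0$, the map $\pi$ carries $\tilde b\,\partial_x$ to $b\,\partial_x$ and $\partial_x^2$ to $\partial_x^2$. So the kernels $\hat p$ and $\hat\theta$ of the local time equation fold to those of the maximum equation, except for the irrelevant values of $\hat\theta$ at $x=0$. By \eqref{pn}, $(\tilde p^{\,n}_T)^\pi=p^n_T$ for every $n$.

All remaining assertions now follow from Theorem \ref{th:loc}. For the bounds, observe that in the folded coordinates $\rho$ equals $(m-x)+(m'-x')+m'-m=2m'-x-x'$ if $m'>m$, and $|x-x'|$ if $m'=m$. \qed

\subsection{Two technical lemmas}\label{sec:tech}
Both lemmas concern the kernels of the local time example.

\begin{lem}\label{lem:der}
For $j=0,1,2$, $t>0$ and $\underline a\,t\le v\le\overline a\,t$, one has $|\partial_x^jk_v|\le Ct^{-j/2}Q_t^{4\overline a}$.
\end{lem}

\begin{proof}
We have $|g_v^{(i)}(r)|\le Ct^{-i/2}g_{2\overline at}(r)$ for $i\le3$. This settles the case $\ell'>\ell$. If $\ell'=\ell$ and $xx'>0$, then
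\[
\partial_x^jk_v=g_v^{(j)}(x-x')-g_v^{(j)}(x+x').
\]
Both arguments have modulus at least $\rho$, which gives the claim when $|x'|\ge\sqrt t$. If $|x'|<\sqrt t$, the difference has modulus $2|x'|\,|g_v^{(j+1)}(r)|$ for some $r$ within $2\sqrt t$ of $x-x'$. Then $r^2\ge\rho^2/2-4t$, so this modulus is at most $C|x'|\,t^{-(j+1)/2}g_{4\overline at}(\rho)$.
\end{proof}

\begin{lem}\label{lem:conv}
Let $c=10\,\overline a$. For $s,u>0$ and $t=s+u$,
\[
Q^c_s\otimes Q^{c/2}_u\le C\sqrt{t/s}\;Q^c_t.
\]
\end{lem}

\begin{proof}
Put $h(r)=e^{-r^2/(2cu)}$, so that $g_{cu/2}=\sqrt2\,h\,g_{cu}$ and $|r|\,h(r)\le C\sqrt u$. In \eqref{comp}, write $\rho_1=\rho(y,y'')$ and $\rho_2=\rho(y'',y')$. The integrand is $g_{cs}(\rho_1)\,g_{cu}(\rho_2)$ times a prefactor, which includes $\sqrt2\,h(\rho_2)$.

Suppose first that $\ell'=\ell$. Both sides vanish unless $xx'>0$. Since $|\xi|\le|x'|+|x'-\xi|$,
\[
|\xi|\,\Big(1\wedge\frac{|x'|}{\sqrt u}\Big)\,h(x'-\xi)\le|x'|+C\sqrt u\,\frac{|x'|}{\sqrt u}\le C|x'|.
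\]
The prefactor is therefore at most $C(1\wedge s^{-1/2}|x'|)\le C\sqrt{t/s}\,(1\wedge t^{-1/2}|x'|)$. The claim follows from $g_{cs}*g_{cu}=g_{ct}$.

Suppose now that $\ell'>\ell$, and let $R=\rho(y,y')=|x|+|x'|+\ell'-\ell$. We parametrise the three parts of \eqref{comp} by one real variable $w$.
\begin{itemize}
\item On $\lambda=\ell$ we have $x\xi>0$. Let $w=|x|-|\xi|$, which ranges over $(-\infty,|x|)$. Then $\rho_1=|w|$ and $\rho_2=R-w\ge|\xi|$. The prefactor is at most $\sqrt2\,(su)^{-1/2}|\xi|\,h(\xi)\le Cs^{-1/2}$.
\item On $\ell<\lambda<\ell'$, let $w=|x|+\lambda-\ell$, which ranges over $(|x|,R-|x'|)$. Then $\rho_1=w+|\xi|$ and $\rho_2=R-w+|\xi|$, so the two Gaussians are at most $g_{cs}(w)$ and $g_{cu}(R-w)$. The prefactor is at most $\sqrt2\,(su)^{-1/2}h(\xi)$, whose integral in $\xi$ is $Cs^{-1/2}$.
\item On $\lambda=\ell'$ we have $x'\xi>0$. Let $w=R-|x'|+|\xi|$, which ranges over $(R-|x'|,\infty)$. Then $\rho_1=w$ and $\rho_2=|R-w|$. The prefactor is at most $\sqrt2\,s^{-1/2}$.
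\end{itemize}
Adding the three parts,
\[
Q^c_s\otimes Q_u^{c/2}(y,y')\le\frac C{\sqrt s}\int_\R g_{cs}(w)\,g_{cu}(R-w)\,dw=\frac C{\sqrt s}\,g_{ct}(R)=C\sqrt{t/s}\;Q^c_t(y,y').\qedhere
\]
\end{proof}

\end{document}
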